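\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Conformal tori as limits of tori of finite spectral genus]{Conformal $2$--tori in the $4$--sphere as limits of tori of finite spectral genus}
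\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A recurring theme in the global theory of surfaces is that tori can be described by algebraic curves. This was first understood for solutions of variational problems. Tori of constant mean curvature \cite{PS} and harmonic tori in the $3$--sphere \cite{Hi} come from linear flows on Jacobians, and similar results hold for constrained Willmore tori \cite{Sch,Bo}. Taimanov \cite{Ta}, and Grinevich and Schmidt \cite{GS}, attached a Riemann surface to an arbitrary torus in $\R^3$ by means of the Floquet multipliers of a periodic Dirac operator. The price of this generality is that the genus of this \emph{spectral curve} may be infinite.

Bohle, Leschke, Pedit and Pinkall \cite{BLPP} gave the spectral curve $\Sigma$ a M\"obius geometric meaning. For a conformal immersion $f\colon T^2\to S^4$ with trivial normal bundle, every point $\sigma\in\Sigma$ defines a Darboux transform $F(-,\sigma)$ of $f$, and the map
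\[
F\colon T^2\times\Sigma\to S^4
\]
is the twistor projection of a family $\hat F(p,-)$ of holomorphic curves in $\P^3$. Their main result \cite[Theorem~4.2]{BLPP} assumes that $\Sigma$ has finite genus. It says that these curves are then algebraic, that $f$ is the value of $F$ at the two points which compactify $\Sigma$, and that $\hat F$ is smooth if the Willmore energy $\W(f)$ is less than $8\pi$. For constant mean curvature tori see also \cite{CLP}. Two questions remain. Can $f$ be recovered from $F$ when the genus is infinite? And are the tori of finite spectral genus dense, as suggested in the introduction of \cite{BLPP}? We answer both affirmatively.

The first answer is Theorem~\ref{thm:limit}: \emph{whatever the genus of $\Sigma$, the Darboux transforms $F(-,\sigma)$ converge to $f$ in $C^\infty$ as $\sigma$ leaves every compact subset of $\Sigma$.} No neighborhoods of the handles have to be removed, although the twistor lift $\hat F$ has no limit when there are infinitely many of them.

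The second answer is our main result, Theorem~\ref{thm:dense}: \emph{every conformal immersion $f\colon T^2\to S^4$ with trivial normal bundle is a $C^\infty$--limit of conformal immersions of finite spectral genus which have the same conformal structure and the same Willmore energy as $f$. If $f$ takes values in $S^3$, they can be chosen in $S^3$.} There is no genericity assumption and no bound on the energy.

Approximation by finite gap potentials goes back to Marchenko and Ostrovskii \cite{MO} for Hill's operator and to Krichever \cite{Kr} for Schr\"odinger operators in two dimensions. One method, which we follow, measures the gaps by nonlinear perturbations of the Fourier coefficients of the potential, obtained from a Lyapunov--Schmidt reduction \cite{DM,Po}. For the two--dimensional Dirac operator the asymptotics of the spectrum were analyzed in \cite{Sch,BPP}, and we claim no novelty for the approximation of potentials alone. A geometric approximation theorem must in addition respect closing conditions. For closed curves this was achieved by Grinevich \cite{Gr} and, using perturbed Fourier coefficients, by Klein and Kilian \cite{KK}. These are the closest results that we know of. For tori the question appears to have remained open.

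Our proof closes all distant gaps by adjusting the high Fourier modes of the potential, and uses finitely many low modes to keep the surface closed and its energy fixed. The second step breaks down where the constraints degenerate, which happens at constrained Willmore tori and at isothermic tori \cite{BPeP,OS}. We show that a degeneracy involving the energy forces the spectral genus to be finite already, in line with \cite{Sch,Bo}. The remaining degeneracy has corank one and an indefinite second variation, a phenomenon used by Kuwert and Sch\"atzle \cite{KS} in their work on constrained minimizers. This allows us to move to a nearby nondegenerate torus.

Section~\ref{sec:spectrum} contains the estimates on which both theorems rest. Section~\ref{sec:darboux} treats Darboux transforms, and Sections~\ref{sec:closing} and~\ref{sec:dense} prove density. Conventions and quoted results are collected in the appendix. We do not improve the bound $8\pi$ for the smoothness of $\hat F$ on all of $T^2\times\Sigma$. We show only that no bound is needed outside a compact set.

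\section{The spectrum near infinity}\label{sec:spectrum}

In this section we describe the solutions of a Dirac equation with large multipliers by a $2\times2$ matrix, and derive a condition on this matrix which implies finite genus. Throughout, $T^2=\C/\Gamma$ has coordinate $z=x+iy$ and area one, and $\int$ denotes the integral over $T^2$ with respect to $dx\,dy$.

\subsection{Dirac operators and their spectral curves}
By a \emph{Dirac operator} we mean an operator
\begin{equation}\label{eq:D}
D=\dbar+P,\qquad P=\alpha+jq,
\end{equation}
on functions $\phi=\phi_1+j\phi_2\colon\C\to\H$, where $\alpha\in\C$ and the \emph{potential} $q\colon T^2\to\C$ is smooth. A \emph{solution with multiplier} $h\in\Hom(\Gamma,\C_*)$ is a nonzero $\phi$ with $D\phi=0$ and $\phi(z+\gamma)=\phi(z)h_\gamma$ for $\gamma\in\Gamma$. The multipliers which occur form the spectrum $\Spec(D)$, and its normalization is the spectral curve $\Sigma$. Multiplication by the real function $e^{\alpha\bar z+\bar\alpha z}$ turns solutions for $D$ into solutions for $\dbar+jq$. Hence $\Sigma$ depends only on $q$, and we say that $q$ has \emph{finite genus} if $\Sigma$ does.

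Write $|h_\gamma|=e^{\theta(\gamma)}$ with a real linear form $\theta$ on $\C$. We let $\|h\|$ be the Euclidean norm of $\theta$, which is a proper function of $h$, and put $|\phi|_h=\sup e^{-\theta}|\phi|$. A solution is called \emph{one--sided} if one of the numbers $|\phi_1|_h$, $|\phi_2|_h$ is at least twice the other. This notion is unaffected by the removal of $\alpha$.

\begin{lemma}\label{l:criterion}
Suppose that for all multipliers $h$ with $\|h\|$ sufficiently large, apart from countably many, all solutions with multiplier $h$ are one--sided. Then $q$ has finite genus.
\end{lemma}
\begin{proof}
For $\sigma\in\Sigma$ let $\phi$ span the fiber $\mathcal L_\sigma$ of the kernel bundle (Theorem~\ref{thm:quoted}) and put
$\chi(\sigma)=|\phi_1|_h/(|\phi_1|_h+|\phi_2|_h)$.
This is a continuous function on $\Sigma$, and $\chi\circ\rho=1-\chi$ because $\mathcal L_{\rho(\sigma)}=\mathcal L_\sigma j$. By assumption and continuity, $\chi$ omits the value $\frac12$ outside a $\rho$--invariant compact set. If $\Sigma$ had only one end, the unique unbounded component of the complement of this set would be $\rho$--invariant, and $\chi$ would take the value $\frac12$ on it. Thus $\Sigma$ has two ends, and its genus is finite by Theorem~\ref{thm:quoted}.
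\end{proof}

\subsection{Reduction to a $2\times2$ matrix}
For the rest of this section $\alpha=0$. Let $\Lambda\subset\C$ be the lattice of those $\kappa$ for which $e_\kappa=e^{\kappa z-\bar\kappa\bar z}$ is $\Gamma$--periodic. Put $\hat q(\kappa)=\int qe_{-\kappa}$ and $\br\kappa=1+|\kappa|$. For integers $r\ge0$ let $A^r$ be the Banach algebra of functions on $T^2$ with norm
\[
\|q\|_r=\sum_{\kappa\in\Lambda}\br\kappa^r|\hat q(\kappa)|.
\]
Together these norms define the $C^\infty$--topology.

Let $\Omega=-\Omega$ be the convex set of points which are at least as close to $0$ as to any other point of $\Lambda$, and put
\[
\Pi=\{(s,t)\in\C^2\mid s,\bar t\in\Omega\},\qquad \Pi'=\tfrac32\Pi.
\]
Since $\frac32\Omega$ contains no nonzero lattice point, there is a constant $C$ with
\begin{equation}\label{eq:symbol}
|d+s|^{-1},\ |t-\bar d|^{-1}\le C/\br d\qquad\text{for }(s,t)\in\Pi',\ d\in\Lambda\setminus\{0\}.
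\end{equation}
Every $h$ is the multiplier of a function $e^{az+b\bar z}$, where $(a,b)$ may be changed by $(d,-\bar d)$ with $d\in\Lambda$. We can therefore take $(a,b)=(s-\kappa,t)$ with $\kappa\in\Lambda$ and $(s,t)\in\Pi$, and then $\|h\|=|\kappa|+O(1)$. A function with this multiplier has the form
\begin{equation}\label{eq:ansatz}
\phi=(u+je_\kappa w)\,e^{(s-\kappa)z+t\bar z}
\end{equation}
with periodic complex functions $u,w$. For $U=(u,w)$ and $q_\kappa=qe_{-\kappa}$ the equation $D\phi=0$ reads
\begin{equation}\label{eq:system}
(\D+\Q)U=0,\qquad
\D=\begin{pmatrix}\dbar+t&0\\0&\partial+s\end{pmatrix},\quad
\Q=\begin{pmatrix}0&-\overline{q_\kappa}\\ q_\kappa&0\end{pmatrix}.
\end{equation}
Let $G$ be the inverse of $\D$ on functions of mean zero, extended by zero on constants. If $1+G\Q$ is invertible, we put $(u^1,w^1)=(1+G\Q)^{-1}(1,0)$ and
\[
X_\kappa(s,t)=u^1+je_\kappa w^1,\qquad
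\Delta_\kappa(s,t)=-\int\overline{q_\kappa}\,w^1,\qquad
\Phi_\kappa(s,t)=\int q_\kappa u^1.
\]
The $\Phi_\kappa$ are the perturbed Fourier coefficients of $q$. The important point of the next lemma is that they differ from the ordinary ones by a term which is one derivative smoother than $q$.

\begin{lemma}\label{l:estimates}
For every $K>0$ there is $R_0$ such that $1+G\Q$ is invertible on $A^0\oplus A^0$ whenever $q\in A^1$, $\|q\|_1\le K$, $|\kappa|>R_0$ and $(s,t)\in\Pi'$. The pair $(u^1,w^1)$ is continuous in $(s,t,q)$ and holomorphic in $(s,t)$. For all $r\ge0$,
\begin{gather}
\|u^1-1\|_r+\|e_\kappa w^1\|_r\le C_r\|q\|_{r+1}/|\kappa|,\label{eq:X}\\
\sum_{|\kappa|>R_0}\br\kappa^{r+1}\sup_{\Pi'}|\Phi_\kappa-\hat q(\kappa)|\le C_r\|q\|_r,\label{eq:tame}
\end{gather}
where $C_r$ depends only on $\Gamma$, $K$ and $r$.
\end{lemma}
\begin{proof}
Expand $q$ into its Fourier series and apply $(G\Q)^n$ to $(e_{d_0},0)$ or $(0,e_{d_0})$. The result is a sum over $(m_1,\dots,m_n)\in\Lambda^n$ of multiples of $(e_{d_n},0)$ or $(0,e_{d_n})$, where
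\[
d_l-d_{l-1}=\pm(m_l-\kappa).
\]
The signs alternate, and the sign is $+$ when the $l$--th step starts in the first entry. Only terms with $d_1,\dots,d_n\neq0$ occur. By \eqref{eq:symbol} the coefficient of such a term has modulus at most $\prod_{l=1}^nC|\hat q(m_l)|/\br{d_l}$. We shall repeatedly use the inequality
\begin{equation}\label{eq:path}
\br\kappa\le\br{m_l}\br{d_{l-1}}\br{d_l}.
\end{equation}
For $n=l=2$ it shows that $(G\Q)^2$ has norm at most $C^2K^2/\br\kappa$. We take $R_0=\max(1,4C^2K^2)$. Then the Neumann series for $(1+G\Q)^{-1}$ converges uniformly, which proves invertibility, continuity and holomorphicity.

Now start from $(1,0)$, so that $d_0=0$. The terms of order $n$ contribute to $u^1$ if $n$ is even and to $e_\kappa w^1$ if $n$ is odd. In both cases their frequency is $m=m_1-m_2+\dots\pm m_n$, and $\br m\le n\max_l\br{m_l}$. Apply \eqref{eq:path} for the odd indices $l$, which involve disjoint pairs $d_{l-1},d_l$, and sum over the $n$ possible positions of the largest $|m_l|$. This bounds the $A^r$--norm of the contribution of order $n\ge1$ by
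\[
n^{r+1}C^nK^{n-1}\|q\|_{r+1}\br\kappa^{-\lceil n/2\rceil}
\le CR_0^{1/2}\,n^{r+1}2^{1-n}\,\|q\|_{r+1}/\br\kappa.
\]
Summation over $n$ gives \eqref{eq:X}.

The number $\Phi_\kappa$ is the second entry of $\sum_{n\text{ odd}}\int\Q(-G\Q)^{n-1}(1,0)$, and the term with $n=1$ is $\hat q(\kappa)$. For $n\ge3$ the integral selects the terms with $d_n=d_0=0$, that is, with $\kappa=m_1-m_2+\dots+m_n$. Such a term is bounded on $\Pi'$ by $C^{n-1}\prod_l|\hat q(m_l)|/\prod_l\br{d_l}$. Let $|m_{l_0}|$ be the largest of the $|m_l|$. Multiplying the inequalities \eqref{eq:path} for $l\neq l_0$ and taking the square root, we get
\[
\prod_l\br{d_l}^{-1}\le\br\kappa^{-(n-1)/2}\prod_{l\neq l_0}\br{m_l},
\qquad\text{while}\qquad \br\kappa^r\le n^r\br{m_{l_0}}^r.
\]
Since $\kappa$ is determined by $(m_1,\dots,m_n)$, each $n$--tuple occurs at most once in the sum over $\kappa$. Hence the terms of order $n$ contribute at most
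\[
n^{r+1}(CK)^{n-1}R_0^{-(n-3)/2}\|q\|_r\le R_0\,n^{r+1}2^{1-n}\|q\|_r
\]
to the left side of \eqref{eq:tame}. This is summable over $n$.
\end{proof}

In particular, $\Delta_\kappa$ and $\Phi_\kappa$ are $O(|\kappa|^{-1})$ on $\Pi'$, uniformly for $\|q\|_1\le K$. By the Cauchy estimates their Lipschitz constants on $\Pi$ are also $O(|\kappa|^{-1})$. For smooth $q$ the same holds for $X_\kappa-1$ with values in any $C^r$, and $\Phi_\kappa=O(|\kappa|^{-\infty})$, that is, $\Phi_\kappa$ decays faster than every power of $|\kappa|$.

Let $U$ solve \eqref{eq:system} and let $U_0=(u_0,w_0)$ be its mean value. Applying $G$ to the equation, and integrating the equation, we obtain
\begin{equation}\label{eq:reduced}
U=(1+G\Q)^{-1}U_0,\qquad M_\kappa(s,t)U_0=0,
\end{equation}
where $M_\kappa=\diag(t,s)+\int\Q(1+G\Q)^{-1}$ acts on $\C^2$. The antilinear map $(u,w)\mapsto(-\bar w,\bar u)$ commutes with $\Q$ and transforms $\D$ at $(s,t)$ into $\D$ at $(\bar t,\bar s)$. Therefore
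\begin{equation}\label{eq:M}
M_\kappa(s,t)=\begin{pmatrix}
t+\Delta_\kappa(s,t)&-\overline{\Phi_\kappa(\bar t,\bar s)}\\[2pt]
\Phi_\kappa(s,t)&s+\overline{\Delta_\kappa(\bar t,\bar s)}
\end{pmatrix},
\end{equation}
and the solution \eqref{eq:ansatz} is
\begin{equation}\label{eq:phi}
\phi=Y_\kappa(s,t)e^{-\kappa z}u_0+Y_\kappa(\bar t,\bar s)e^{-\kappa z}jw_0,
\qquad Y_\kappa(s,t)=X_\kappa(s,t)e^{sz+t\bar z}.
\end{equation}

Real potentials have a further symmetry. If $q$ is real, the transposes of $\D$, $G$ and $\Q$ with respect to $\int(uu'+ww')$ are the negatives of the same operators at $(-\kappa,-s,-t)$. Transposing the Neumann series gives $M_{-\kappa}(-s,-t)=-M_\kappa(s,t)^T$, and in particular
\begin{equation}\label{eq:real}
\Delta_{-\kappa}(-s,-\bar s)=-\Delta_\kappa(s,\bar s),\qquad
\Phi_{-\kappa}(-s,-\bar s)=\overline{\Phi_\kappa(s,\bar s)}.
\end{equation}

\subsection{Closed gaps}
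We say that the gap at $\kappa$ is \emph{closed} if there is $s_\kappa\in\Omega$ with
\begin{equation}\label{eq:closed}
\bar s_\kappa+\Delta_\kappa(s_\kappa,\bar s_\kappa)=0,\qquad\Phi_\kappa(s_\kappa,\bar s_\kappa)=0.
\end{equation}
By \eqref{eq:M} this means that $M_\kappa(s_\kappa,\bar s_\kappa)=0$.

\begin{lemma}\label{l:gaps}
A smooth potential whose gaps are closed for all large $|\kappa|$ has finite genus.
\end{lemma}
\begin{proof}
The matrix $M_\kappa-\diag(t,s)$ has Lipschitz constant $O(|\kappa|^{-1})$ on $\Pi$. Subtracting $M_\kappa(s_\kappa,\bar s_\kappa)U_0=0$ from the second equation in \eqref{eq:reduced} therefore gives
\[
|t-\bar s_\kappa||u_0|+|s-s_\kappa||w_0|\le C|\kappa|^{-1}\big(|t-\bar s_\kappa|+|s-s_\kappa|\big)|U_0|.
\]
Unless $(s,t)=(s_\kappa,\bar s_\kappa)$, it follows that $\min(|u_0|,|w_0|)\le C|U_0|/|\kappa|$. By \eqref{eq:X} we also have $\sup|U-U_0|\le C|U_0|/|\kappa|$. Since $|\phi_1|_h=\sup|u|$ and $|\phi_2|_h=\sup|w|$, the solution is one--sided for large $|\kappa|$. Only countably many multipliers have been excluded, so Lemma~\ref{l:criterion} applies.
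\end{proof}

\section{Darboux transforms near the ends of the spectral curve}\label{sec:darboux}

We now recover a conformal torus from its Darboux transforms without any assumption on the spectral genus. Let $\bar\Sigma$ be the topological space obtained by adding one point to $\Sigma$ for each end. We measure distances in an affine chart $\H\subset S^4$ containing the image of $f$.

\begin{theorem}\label{thm:limit}
Let $f\colon T^2\to S^4$ be a conformal immersion with trivial normal bundle. There are constants $R$ and $C_r$ such that every Darboux transform $f^\sharp$ whose multiplier satisfies $\|h\|>R$ is a non--singular conformal immersion with
\[
\|f^\sharp-f\|_{C^r}\le C_r/\|h\|\qquad\text{for all }r\ge0.
\]
Moreover:
\begin{enumerate}
\item The map $\sigma\mapsto F(-,\sigma)\in C^\infty(T^2,S^4)$ is continuous outside a compact subset of $\Sigma$ and extends continuously to the ends, where its value is $f$.
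\item The map $\hat F$ is smooth outside a compact subset of $T^2\times\Sigma$.
\item For any $p\in T^2$, the curve $\hat F(p,-)$ extends continuously to $\bar\Sigma$ if and only if $\Sigma$ has finite genus.
\end{enumerate}
\end{theorem}

On a handle of $\Sigma$ the two terms in \eqref{eq:phi} can be of comparable size, so that $\phi\C$ has no limiting behavior. But this happens only where the multiplier is almost real, and there $\phi$ is almost a \emph{quaternionic} multiple of a single term. This is the idea behind the following lemma.

\begin{lemma}\label{l:log}
Let $q$ be smooth and $\alpha=0$. For large $|\kappa|$, every solution $\phi$ of the form \eqref{eq:ansatz} with $(s,t)\in\Pi$ is nowhere zero, and $\|\phi_x\phi^{-1}+\kappa\|_{C^r}\le C_r$ for all $r$, with $C_r$ independent of $\phi$ and $\kappa$.
\end{lemma}
\begin{proof}
Replacing $\phi$ by $\phi j$ does not change $\phi_x\phi^{-1}$ or $\kappa$. By \eqref{eq:phi} it replaces $(s,t)$ by $(\bar t,\bar s)$ and $(u_0,w_0)$ by $(-\bar w_0,\bar u_0)$. We may thus assume $|w_0|\le|u_0|=1$. By \eqref{eq:reduced} and \eqref{eq:M}, both
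\[
t+\Delta_\kappa(s,t)\qquad\text{and}\qquad|w_0|\big(\bar s+\Delta_\kappa(\bar t,\bar s)\big)
\]
are $O(|\kappa|^{-\infty})$. We subtract $|w_0|$ times the first from the second and use that $\Delta_\kappa$ has a small Lipschitz constant. This yields
\begin{equation}\label{eq:almostreal}
|w_0|\,|s-\bar t|=O(|\kappa|^{-\infty}).
\end{equation}
Put $c=u_0+jw_0$, so that $|c|\ge1$. Then \eqref{eq:phi} becomes $\phi=(Y_\kappa(s,t)+\mathcal E)e^{-\kappa z}c$ with
\[
\mathcal E=\big(Y_\kappa(\bar t,\bar s)-Y_\kappa(s,t)\big)\,e^{-\kappa z}jw_0c^{-1}e^{\kappa z}.
\]
Work on a fixed disc containing a fundamental domain of $\Gamma$. The first factor of $\mathcal E$ has $C^r$--norm at most $C_r|s-\bar t|$. The second has $C^r$--norm at most $C_r|\kappa|^r|w_0|$, because $e^{-\kappa z}be^{\kappa z}=b_++b_-e_\kappa$ for $b\in\H$. By \eqref{eq:almostreal}, $\mathcal E=O(|\kappa|^{-\infty})$ in $C^r$. Together with \eqref{eq:X} this gives
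\[
\phi=X'e^{(s-\kappa)z+t\bar z}c\qquad\text{with}\qquad X'=1+O(|\kappa|^{-1})\text{ in every }C^r.
\]
Hence $\phi$ has no zeros, and the periodic function
\[
\phi_x\phi^{-1}=X'_xX'^{-1}+X'(s+t-\kappa)X'^{-1}
\]
equals $-\kappa+O(1)$ in every $C^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\lambda$ be the holomorphic section of $V/L$ with multiplier $h$ which defines $f^\sharp$, and choose $g$ and $\alpha$ as in \eqref{eq:normalform}. Lemma~\ref{l:log} applies to $\phi=e^{\alpha\bar z+\bar\alpha z}g\lambda$, with $|\kappa|=\|h\|+O(1)$. So $\lambda$ has no zeros for large $\|h\|$, and
\[
\lambda_x\lambda^{-1}=g^{-1}\big(\phi_x\phi^{-1}-g_xg^{-1}-2\Re\alpha\big)g=-g^{-1}\big(\kappa+O(1)\big)g
\]
in every $C^r$. By \eqref{eq:darboux},
\[
f^\sharp=f+g^{-1}\kappa^{-1}gf_x+O(|\kappa|^{-2}).
\]
This proves the estimate and shows that the conformal map $f^\sharp$ is immersed. Outside a compact subset of $\Sigma$, the prolongations of local frames of the kernel bundle are thus nowhere zero, and they are smooth in $(p,\sigma)$. This proves (1) and (2).

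If the genus is finite, $\hat F(p,-)$ extends by \cite[Theorem~4.2]{BLPP}. Otherwise $\Sigma$ has a single end. As $\hat F(p,\rho(\sigma))=\hat F(p,\sigma)j$, a limit at this end would be a fixed point of $j$ on $\P^3$, and there is none.
\end{proof}

\section{The closing conditions}\label{sec:closing}

A perturbation of the potential of a torus will in general not belong to a torus. In this section we write the conditions for it to do so as the vanishing of a quadratic map, and we study the points at which this map is not a submersion.

\subsection{Weierstrass data}
We use the Weierstrass representation \cite{Ta,PP} rather than the bundle $V/L$, because in it tori in $3$--space have real potentials. For $D$ as in \eqref{eq:D} put $D^\vee\eta=\frac12(\eta_x+\eta_yi)-\eta P$. Then
\begin{equation}\label{eq:parts}
2\big(\eta D\phi+(D^\vee\eta)\phi\big)=(\eta\phi)_x+(\eta i\phi)_y,
\end{equation}
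and the $1$--form $\eta\,i\,dz\,\phi=\eta i\phi\,dx-\eta\phi\,dy$ is closed if and only if this expression vanishes. We also note that
\begin{equation}\label{eq:Dprime}
D^\vee(\bar\phi j)=\overline{D'\phi}\,j,\qquad\text{where}\quad D'=\dbar-\alpha+j\bar q.
\end{equation}
Both identities remain true if $\alpha$ is a function.

\emph{Weierstrass data} for $f\colon T^2\to\H$ consist of a Dirac operator $D$ and smooth functions $\xi,\psi\colon\C\to\H_*$ with a common multiplier $\epsilon\in\Hom(\Gamma,\{\pm1\})$ such that
\[
D\psi=0,\qquad D^\vee\xi=0,\qquad df=\xi\,i\,dz\,\psi.
\]

\begin{lemma}\label{l:weierstrass}
A map $f\colon T^2\to\H$ has Weierstrass data if and only if it is a conformal immersion with trivial normal bundle. In this case
\[
\W(f)=4\int|q|^2\qquad\text{and}\qquad\Spec(V/L)=\epsilon\Spec(D).
\]
If $f$ takes values in $\Im\H$, the data can be chosen with $q$ real, $\alpha=0$ and $\xi=\bar\psi j$.
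\end{lemma}
\begin{proof}
Given the data, $f$ is immersed and $f_y=Nf_x$ with $N=\xi i\xi^{-1}$, which has degree zero. We have $f_{xx}+f_{yy}=4\xi jqi\psi$ and $|f_x|=|\xi||\psi|$. Hence $|\mathcal H|^2d\mathcal A=4|q|^2dx\,dy$ for the mean curvature vector $\mathcal H$.

A function $\lambda$ satisfies $\lambda_y=N\lambda_x$ if and only if $d\lambda=\xi\,i\,dz\,\phi$ for some $\phi$, and a form of this kind is closed if and only if $D\phi=0$. For $h\neq1$, a closed form with multiplier $h$ has a unique primitive with multiplier $h$. So $h\ne1$ lies in $\Spec(V/L)$ exactly when $\epsilon h$ lies in $\Spec(D)$. The same is true for $h=1$, as $\lambda=1$ and $\phi=\psi$ show.

Conversely, if $N$ has degree zero, write $N=\xi i\xi^{-1}$ with $\xi\colon T^2\to\H_*$. Define $\psi$ by $f_x=\xi i\psi$ and $P$ by $\dbar\psi+P\psi=0$. Replacing $(\xi,\psi)$ by $(\xi e^{-u},e^u\psi)$ with $u\colon T^2\to\C$ changes $P_+$ by $-\dbar u$, so we can make $P_+$ constant. Since $df$ is closed, $D^\vee\xi=0$.

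If $f$ takes values in $\Im\H$, the conformal frame $(f_x,f_y)$ lifts to a function $\psi\colon\C\to\H_*$, unique up to sign, with $df=\bar\psi j\,i\,dz\,\psi$. Define the periodic function $P=\alpha+jq$ as before. Closedness and \eqref{eq:Dprime} give $D'\psi=0=D\psi$, whence $\alpha=0$ and $q=\bar q$.
\end{proof}

\subsection{The closing map}
Fix a conformal immersion $f$ with Weierstrass data. Let $H^m_\epsilon$ be the Sobolev space of $\H$--valued functions with multiplier $\epsilon$, and consider the real Banach spaces
\[
\X=A^1,\qquad\Y=\C\oplus H^1_\epsilon\oplus H^1_\epsilon\oplus\H,\qquad
\cZ=H^0_\epsilon\oplus H^0_\epsilon\oplus\H\oplus\H\oplus\R.
\]
The \emph{closing map} $\F=(\F_1,\dots,\F_5)\colon\X\oplus\Y\to\cZ$ is the continuous polynomial of degree two
\[
\F(q,\alpha,\xi,\psi,c)=\Big(D\psi+\bar\xi c,\ \ D^\vee\xi+c\bar\psi,\ \int\xi\psi,\ \int\xi i\psi,\ \int|q|^2-\tfrac14\W(f)\Big).
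\]
The auxiliary variable $c$ compensates for the relation \eqref{eq:parts} between the first two equations. Indeed,
\begin{equation}\label{eq:c}
\int(\xi\F_1+\F_2\psi)=c\int(|\xi|^2+|\psi|^2),
\end{equation}
so that $c=0$ at every zero of $\F$ with $\psi\neq0$. At such a zero the form $\xi\,i\,dz\,\psi$ is closed and has no periods. By Lemma~\ref{l:weierstrass}, the smooth zeros with nowhere vanishing $\xi,\psi$ are therefore the Weierstrass data, with multiplier $\epsilon$, of the conformal tori with energy $\W(f)$. We call them \emph{geometric} zeros. Elliptic estimates give the following fact.
\begin{itemize}
\item[$(*)$] If zeros $\x_n$ converge in $\X\oplus\Y$ to a geometric zero $\x$, and their potentials are smooth and converge in $C^\infty$, then $\x_n$ is geometric for large $n$, and the suitably translated immersions converge in $C^\infty$.
\end{itemize}

By \eqref{eq:Dprime}, the map $\F$ intertwines the linear involutions
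\begin{align*}
(q,\alpha,\xi,\psi,c)&\mapsto(\bar q,-\alpha,\bar\psi j,j\bar\xi,-\bar c),\\
(\F_1,\dots,\F_5)&\mapsto(j\bar\F_2,\bar\F_1j,-\bar\F_3,-\bar\F_4,\F_5).
\end{align*}
The invariant geometric zeros have real $q$ and imaginary $df$. If $f$ takes values in $\Im\H$, which we call the \emph{real case}, we choose invariant data and from now on replace $\X,\Y,\cZ$ by their invariant subspaces.

A geometric zero is \emph{regular} if $d\F$ is surjective there. At any geometric zero the restriction of $d\F$ to $\Y$ is Fredholm, since $D$ and $D^\vee$ are elliptic. Trigonometric polynomials are dense in $\X$, so there is a finite dimensional space $E\subset\X$ of trigonometric polynomials with
\begin{equation}\label{eq:E}
d\F(E\oplus\Y)=d\F(\X\oplus\Y).
\end{equation}

\subsection{The cokernel}
We next show that for infinite spectral genus only one kind of degeneracy can occur. The closed form $\omega$ in the following proof expresses that the torus is isothermic.

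\begin{lemma}\label{l:cokernel}
Let $\x=(q,\alpha,\xi,\psi,0)$ be a geometric zero which is not regular, and assume that $q$ has infinite genus. Then the range of $d\F$ is the kernel of a single functional $\ell$. There is $\beta\in\C_*$ such that every smooth $v=(\dot q,\dot\alpha,\dot\xi,\dot\psi,\dot c)\in\ker d\F$ satisfies
\begin{equation}\label{eq:H}
\ell\big(\F(\x+v)\big)=H(v):=-\Re\int\beta\,(\xi^{-1}\dot\xi)_-\,\dot\psi\psi^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
Let $\ell$ be any functional which annihilates the range of $d\F$. In the real case we extend it to an invariant functional on the unrestricted space $\cZ$. By equivariance it then annihilates the range of the unrestricted differential, so that all variations are allowed below. By elliptic regularity,
\[
\ell(\F)=\Re\int(\mu\xi\F_1+\F_2\psi\nu)+\Re(A\F_3+B\F_4)+\tau\F_5
\]
with smooth $\mu,\nu\colon T^2\to\H$ and constants $A,B\in\H$, $\tau\in\R$. Put
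\[
\tilde\mu=\mu-2(Ax+By),\qquad\tilde\nu=\nu-2(Ax+By),\qquad Z=\psi(\mu-\nu)\xi.
\]
Varying $\psi$ and $\xi$ and integrating by parts with \eqref{eq:parts}, we find
\begin{equation}\label{eq:lag1}
D^\vee(\tilde\mu\xi)=0,\qquad D(\psi\tilde\nu)=0.
\end{equation}
Varying $q$, $\alpha$ and $c$ gives
\begin{equation}\label{eq:lag2}
Z_-=2\tau jq,\qquad\int Z_+=0,\qquad\int(\mu|\xi|^2+\nu|\psi|^2)=0.
\end{equation}

\emph{Step 1: $\tau=0$.} We use an infinitesimal Darboux transformation of the kind studied in \cite{GT}. The kernel
\[
Z(z,z')=\psi(z)\big(\tilde\mu(z')-\tilde\nu(z)\big)\xi(z')
\]
is invariant under simultaneous translations of $z$ and $z'$ by $\Gamma$. It is bounded by $C(1+|z-z'|)$, and $Z(z,z)=Z(z)$. Let $\phi$ be a solution with multiplier $h$, where $\|h\|\ge1$, and put
\[
\phi'(z)=\int_\infty^zZ(z,z')\,i\,dz'\,\phi(z'),
\]
integrating along the ray from $z$ on which $\theta$ decreases fastest. Then $\phi'$ has multiplier $h$ and $|\phi'|_h\le C|\phi|_h/\|h\|$. The forms $\tilde\mu\xi\,i\,dz\,\phi$ and $\xi\,i\,dz\,\phi$ are closed by \eqref{eq:lag1} and decay exponentially along these rays. Their integrals $I_1$ and $I_2$ along the rays are thus primitives, and $\phi'=\psi I_1-\psi\tilde\nu I_2$. Since $D$ annihilates $\psi$ and $\psi\tilde\nu$, we obtain
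\[
D\phi'=\tfrac12(Zi-iZ)\phi=2\tau jqi\phi.
\]
On the other hand $D(i\phi)=(Pi-iP)\phi=2jqi\phi$.

Suppose that $\tau\neq0$. Then $i\phi-\phi'/\tau$ lies in the kernel of $D$ and has multiplier $h$. For all but countably many $h$ it equals $\phi\zeta$ with $\zeta\in\C$, by Theorem~\ref{thm:quoted}. Hence
\[
(i-\zeta)\phi_1-j(i+\zeta)\phi_2=\phi'/\tau.
\]
One of the numbers $|i\pm\zeta|$ is at least $1$, so $\phi$ is one--sided for large $\|h\|$. By Lemma~\ref{l:criterion} the genus of $q$ is finite, contrary to our assumption.

\emph{Step 2: the annihilator is one--dimensional.} If $D\phi=0$ and $D^\vee\eta=0$, then $(\dbar(\phi\eta))_+=(\phi\eta P-P\phi\eta)_+$. By \eqref{eq:lag1}, $Z=\psi(\tilde\mu\xi)-(\psi\tilde\nu)\xi$ is a difference of two such products. Since $\tau=0$ it is complex valued, and so $\dbar Z=(ZP-PZ)_+=0$. Its mean is zero. Thus $Z=0$ and $\mu=\nu$.

For the closed periodic form $\omega=d\tilde\mu=\omega_xdx+\omega_ydy$, equations \eqref{eq:lag1} say that
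\[
\omega_x\xi+\omega_y\xi i=0,\qquad\psi\omega_x+i\psi\omega_y=0.
\]
Hence $\beta=\psi\omega_x\xi$ satisfies $\beta i=\psi\omega_y\xi=i\beta$. It is therefore a complex valued function on $T^2$, and
\begin{equation}\label{eq:omega}
\omega=\psi^{-1}\beta\,dz\,\xi^{-1}.
\end{equation}
The complex part of the equation $\psi(d\omega)\xi=0$ is
\[
\beta_x+i\beta_y=\beta\big((\psi_x+i\psi_y)\psi^{-1}+\xi^{-1}(\xi_x+\xi_yi)\big)_+=\beta(-2\alpha+2\alpha)=0,
\]
so $\beta$ is constant. If $\beta=0$, then $A=B=0$ and $\mu=\nu$ is constant, and this constant vanishes by \eqref{eq:lag2}. So the real linear map $\ell\mapsto\beta$ is injective.

It is not onto $\C$. Otherwise some $\omega\neq0$ and the form $*\omega$, which corresponds to $i\beta$, would both be closed. Then $\omega$ would have constant coefficients. As $\omega_y=\omega_xN$, the map $N$ would be constant, and the immersion would be harmonic on $T^2$, which is impossible.

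\emph{Step 3: the quadratic term.} Let $v\in\ker d\F$ be smooth and $\dot P=\dot\alpha+j\dot q$. Linearizing \eqref{eq:c} gives $\dot c=0$, so that $D\dot\psi=-\dot P\psi$ and $D^\vee\dot\xi=\xi\dot P$. Since $\F$ has degree two,
\begin{align*}
\ell(\F(\x+v))
&=\Re\int\big(\mu\xi\dot P\dot\psi-\dot\xi\dot P\psi\mu+A\dot\xi\dot\psi+B\dot\xi i\dot\psi\big)\\
&=\Re\int\Big(\mu\big((D^\vee\dot\xi)\dot\psi+\dot\xi D\dot\psi\big)+A\dot\xi\dot\psi+B\dot\xi i\dot\psi\Big)\\
&=-\tfrac12\Re\int\big(\omega_x\dot\xi\dot\psi+\omega_y\dot\xi i\dot\psi\big),
\end{align*}
where the last line uses \eqref{eq:parts}. Inserting \eqref{eq:omega} and using $S+iSi=2S_-$ for $S=\xi^{-1}\dot\xi$, we arrive at \eqref{eq:H}.
\end{proof}

\subsection{Perturbing isothermic tori}
The form $H$ takes both signs on rapidly oscillating variations. This produces regular zeros nearby.

\begin{lemma}\label{l:regular}
A geometric zero $\x$ whose potential has infinite genus is a $C^\infty$--limit of regular zeros.
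\end{lemma}
\begin{proof}
We may assume that $\x$ is not regular, and we take $\ell$, $\beta$ and $H$ from Lemma~\ref{l:cokernel}. For $\kappa\in\Lambda\setminus\{0\}$ put
\[
g_\kappa=\frac{|\kappa|}{\kappa}(e_\kappa-e_{-\kappa}),\qquad
v_\kappa=\big(-\partial g_\kappa,\ 0,\ -\xi j\bar g_\kappa,\ jg_\kappa\psi,\ 0\big).
\]
The first entry $-|\kappa|(e_\kappa+e_{-\kappa})$ is real, and $v_\kappa$ is invariant in the real case. The expression \eqref{eq:H} gives
\[
H(v_\kappa)=-\Re\Big(\beta\int g_\kappa^2\Big)=2\Re(\beta\bar\kappa/\kappa).
\]
In $d\F_1(v_\kappa)$ and $d\F_2(v_\kappa)$ the terms containing derivatives of $g_\kappa$ cancel. What remains is linear in $g_\kappa$ and $\bar g_\kappa$ with fixed smooth coefficients, and tends to zero in $H^{-1}_\epsilon$ as $|\kappa|\to\infty$. The other three components of $d\F(v_\kappa)$ are Fourier coefficients of fixed smooth functions, multiplied by at most $C|\kappa|$, and also tend to zero.

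Choose $E$ as in \eqref{eq:E}, and let $\Y'$, $\cZ'$ be obtained from $\Y$, $\cZ$ by lowering the Sobolev exponents by one. By elliptic theory, $d\F\colon E\oplus\Y'\to\cZ'$ is Fredholm with range $\ker\ell$, and preimages of smooth elements are smooth. By the open mapping theorem there are smooth $v_\kappa'\in E\oplus\Y'$ with
\[
d\F(v'_\kappa)=d\F(v_\kappa),\qquad v'_\kappa\to0\text{ in }E\oplus\Y'.
\]
The form $H$ is continuous in the $L^2$--norm of $(\dot\xi,\dot\psi)$, in which the $v_\kappa$ are bounded. Hence
\[
H(v_\kappa-v'_\kappa)=2\Re(\beta\bar\kappa/\kappa)+o(1).
\]
Letting $\kappa$ tend to infinity along two suitable lattice rays, we find smooth vectors $v^\pm\in\ker d\F$ with $H(v^+)>0>H(v^-)$ whose first entries are trigonometric polynomials. We enlarge $E$ to contain these entries.

Let $\mathbf z\in\cZ$ satisfy $\ell(\mathbf z)=1$. By the implicit function theorem, the points of $\x+(E\oplus\Y)$ near $\x$ at which $\F\in\R\mathbf z$ form a finite dimensional manifold $\mathcal N$. Its tangent space at $\x$ is $\ker d\F\cap(E\oplus\Y)$. A zero of the function $\ell\circ\F|_{\mathcal N}$ is a zero of $\F$, and $d\F$ is surjective there if the differential of this function does not vanish. On a surface in $\mathcal N$ tangent to $v^+$ and $v^-$, the function has a critical zero at $\x$ with quadratic term $H$, which has signature $(1,1)$. By the Morse lemma, $\x$ is a limit of noncritical zeros. Their potentials lie in $q+E$, so they are geometric and converge in $C^\infty$ by $(*)$.
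\end{proof}

\section{Density of the tori of finite spectral genus}\label{sec:dense}

We can now combine the estimates of Section~\ref{sec:spectrum} with the analysis of the closing map.

\begin{theorem}\label{thm:dense}
Let $T^2$ be a Riemann surface of genus one and $f\colon T^2\to S^4$ a smooth conformal immersion with trivial normal bundle. Then there are conformal immersions $f_n\colon T^2\to S^4$ with trivial normal bundle such that:
\begin{enumerate}
\item Every $f_n$ has finite spectral genus.
\item The $f_n$ converge to $f$ in $C^\infty$.
\item The Willmore energies satisfy $\W(f_n)=\W(f)$.
\item If $f$ takes values in a round $3$--sphere, then so do the $f_n$.
\end{enumerate}
\end{theorem}

The remaining ingredient is a fixed point argument which closes the gaps and the surface at the same time.

\begin{lemma}\label{l:fixed}
A regular zero $\x_0=(q_0,y_0)\in\X\oplus\Y$ is a $C^\infty$--limit of geometric zeros whose potentials have finite genus.
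\end{lemma}
\begin{proof}
Choose $E$ as in \eqref{eq:E}. Then $d\F\colon E\oplus\Y\to\cZ$ is surjective with finite dimensional kernel. The implicit function theorem provides $\delta>0$ and bounded continuous maps $p\mapsto e(p)\in E$ and $p\mapsto y(p)\in\Y$ on the ball $\|p\|_1\le\delta$ in $\X$, with $e(0)=0$ and $y(0)=y_0$, such that
\[
\F\big(q(p),y(p)\big)=0,\qquad\text{where}\quad q(p)=q_0+p+e(p).
\]
Choose $K$ with $\|q(p)\|_2\le K$ for $\|p\|_2\le\delta$, and let $R_0$ be given by Lemma~\ref{l:estimates}.

Let $R>R_0$ exceed all frequencies occurring in $E$. Let $\mathcal K_R$ be the set of pairs $(p,\mathbf s)$, where $\mathbf s=(s_\kappa)_{|\kappa|>R}$, such that
\[
\|p\|_2\le\delta,\qquad\hat p(\kappa)=0\text{ for }|\kappa|\le R,\qquad s_\kappa\in\Omega.
\]
In the real case we also require that $p$ is real and that $s_{-\kappa}=-s_\kappa$. With the topology of convergence of each coordinate $\hat p(\kappa)$ and $s_\kappa$, the set $\mathcal K_R$ is a nonempty compact convex subset of a Fr\'echet space. On $\mathcal K_R$ this convergence implies convergence of $p$ in $A^1$, because $\|p\|_2$ is bounded. Define $(p,\mathbf s)\mapsto(p',\mathbf s')$ by
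\[
\hat p'(\kappa)=\hat p(\kappa)-\Phi_\kappa(s_\kappa,\bar s_\kappa),\qquad
s'_\kappa=-\overline{\Delta_\kappa(s_\kappa,\bar s_\kappa)}\qquad\text{for }|\kappa|>R,
\]
and $\hat p'(\kappa)=0$ otherwise, where $\Phi_\kappa$ and $\Delta_\kappa$ belong to the potential $q=q(p)$. This map is continuous by Lemma~\ref{l:estimates}, and it preserves the additional conditions of the real case by \eqref{eq:real}.

For $|\kappa|>R$ we have $\hat q(\kappa)=\hat q_0(\kappa)+\hat p(\kappa)$, and therefore
\begin{equation}\label{eq:pprime}
\hat p'(\kappa)=-\hat q_0(\kappa)-\big(\Phi_\kappa(s_\kappa,\bar s_\kappa)-\hat q(\kappa)\big).
\end{equation}
By \eqref{eq:tame} this gives $\|p'\|_2\le(\|q_0\|_3+C_2K)/R$. Also $|s'_\kappa|\le C/R$. Hence for all large $R$ the map sends $\mathcal K_R$ to itself, and the Schauder--Tychonoff theorem provides a fixed point $(p_R,\mathbf s_R)$. The fixed point equations are precisely \eqref{eq:closed} for $q(p_R)$ and all $|\kappa|>R$.

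From \eqref{eq:pprime} and \eqref{eq:tame} we obtain, for every $r$,
\[
\|p_R\|_{r+1}\le\|q_0\|_{r+1}+C_r\|q(p_R)\|_r\le C'_r(1+\|p_R\|_r)
\]
with $C_r'$ independent of $R$. By induction, all norms $\|p_R\|_r$ are finite and bounded independently of $R$. So $q(p_R)$ is smooth, and it has finite genus by Lemma~\ref{l:gaps}. Moreover $\|p_R\|_r\le\|p_R\|_{r+1}/R$, so that $q(p_R)\to q_0$ in $C^\infty$ and $y(p_R)\to y_0$ as $R\to\infty$. The lemma now follows from $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
If $f$ has finite spectral genus, take $f_n=f$. Otherwise we apply a M\"obius transformation, which preserves $\W$ and the spectral curve, so that $f$ takes values in $\H$, and in $\Im\H$ if it lies in a $3$--sphere. By Lemma~\ref{l:weierstrass}, $f$ defines a geometric zero of the closing map whose potential has infinite genus. By Lemma~\ref{l:regular} this zero is a $C^\infty$--limit of regular zeros. By Lemma~\ref{l:fixed} each of these is a $C^\infty$--limit of geometric zeros with potentials of finite genus.

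A diagonal sequence gives conformal immersions $f_n\colon T^2\to\H$ with $f_n(0)=f(0)$ which converge to $f$ in $C^\infty$. By Lemma~\ref{l:weierstrass} they have trivial normal bundle, finite spectral genus and energy $\W(f)$. In the real case $df_n$ is imaginary, so that $f_n$ takes values in $\Im\H$.
\end{proof}

For large $n$ the tori $f_n$ are regularly homotopic to $f$, and they are embedded and isotopic to $f$ if $f$ is embedded. Thus every value of the Willmore energy which occurs for a given conformal structure and a given regular homotopy or isotopy class of tori with trivial normal bundle, in $S^3$ or in $S^4$, is attained by a torus which arises from a family of algebraic curves in $\P^3$ as in \cite{BLPP}.

\appendix
\section{}

This appendix fixes our conventions and states the results that we take from \cite{BLPP,BPP}. Numbers of statements in \cite{BLPP} refer to the arXiv version.

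We write a quaternion as $X=X_++X_-$ with $X_+\in\C$ and $X_-\in j\C$. Then $jc=\bar cj$ for $c\in\C$, and $(iX)_+=(Xi)_+$. In $\dbar=\frac12(\partial_x+i\partial_y)$ the factor $i$ acts from the left. Thus
\[
(\dbar+jq)(\phi_1+j\phi_2)=(\dbar\phi_1-\bar q\phi_2)+j(\partial\phi_2+q\phi_1).
\]

An immersion $f\colon T^2\to\H\subset\H\P^1=S^4$ is conformal if and only if $f_y=Nf_x$ for a map $N\colon T^2\to S^2\subset\Im\H$. It defines the subbundle $L=\binom f1\H$ of the trivial bundle $V$ with fiber $\H^2$. We trivialize $V/L$ by the image of $\binom10$. Its complex structure is then left multiplication by $N$, and its holomorphic sections are the functions $\lambda$ with $\lambda_y=N\lambda_x$. By \cite[Section~2.1]{BLPP}, the normal bundle of $f$ is trivial if and only if $N$ has degree zero, and then $\W(f)=\int_{T^2}|\mathcal H|^2d\mathcal A$. In this case $N=g^{-1}ig$ for some $g\colon T^2\to\H_*$. After multiplying $g$ from the left by a suitable complex function, as in the proof of Lemma~\ref{l:weierstrass}, we have $\dbar g+(\alpha+jq)g=0$ with constant $\alpha$, and
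\begin{equation}\label{eq:normalform}
\lambda_y=N\lambda_x\quad\Longleftrightarrow\quad(\dbar+\alpha+jq)(g\lambda)=0.
\end{equation}
The spectrum $\Spec(V/L)$ and the spectral curve of $f$ are those of this Dirac operator.

By \cite[Lemma~2.7]{BLPP}, the possibly singular Darboux transforms of $f$ correspond to the nonzero holomorphic sections $\lambda$ with monodromy, up to a constant factor, and the non--singular ones correspond to sections without zeros. On a torus the monodromy can be conjugated to a multiplier $h\in\Hom(\Gamma,\C_*)$. The Darboux transform is the line in $V$ spanned by the \emph{prolongation} $\binom10\lambda-\binom f1f_x^{-1}\lambda_x$ of $\lambda$. Where $\lambda_x\neq0$ it is therefore given by
\begin{equation}\label{eq:darboux}
f^\sharp=f-\lambda\lambda_x^{-1}f_x.
\end{equation}

The following facts are stated in \cite[Theorems~3.3 and~3.6]{BLPP} and proved in \cite{BPP}.

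\begin{theorem}\label{thm:quoted}
Let $D$ be a Dirac operator \eqref{eq:D} with smooth potential.
\begin{enumerate}
\item $\Spec(D)$ is a one--dimensional analytic subset of $\Hom(\Gamma,\C_*)$. For $h\in\Spec(D)$ outside a discrete set, the solutions with multiplier $h$ span a complex line.
\item These lines extend to a holomorphic line bundle $\mathcal L$ of solutions over the normalization $\Sigma$, the \emph{kernel bundle}. Its local frames are smooth functions of $(z,\sigma)$. Complex conjugation of multipliers lifts to an involution $\rho$ of $\Sigma$ with $\mathcal L_{\rho(\sigma)}=\mathcal L_\sigma j$.
\item Either $\Sigma$ has one end and infinite genus, or it has two ends and finite genus.
\end{enumerate}
\end{theorem}

For the bundle $V/L$, the point $\hat F(p,\sigma)\in\P^3$ is the complex line spanned by the value at $p$ of the prolongation of a generator of $\mathcal L_\sigma$, extended holomorphically in $\sigma$ across zeros. The map $F$ is its projection to $\H\P^1$.

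\end{document}
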